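\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\boldsymbol\Omega}
\newcommand{\A}{\mathbf a}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

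\begin{document}

\title{Two-scale homogenization of waves in media\\ that are random in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wave equation whose coefficients oscillate rapidly in both space and time has no uniform energy estimate, and its formal cell problem is hyperbolic. This has kept such equations outside the theory of stochastic homogenization. We solve the homogenization problem for the mean field when the medium is driven by a reversible Markov process. The method is an unfolding operator in space and time, which turns the equation into an autonomous damped wave equation. At arbitrary contrast, and assuming only ergodicity, the mean field converges in the energy norm, and the effective coefficients are given by a minimum principle. The result covers acoustic waves, elastic waves and Maxwell's equations. For acoustic waves in media with a spectral gap we identify an effective viscosity and obtain a first-order error estimate that is uniform for all times. We also show that the average cannot be omitted: in nondegenerate media made of independently evolving cells, the energy of the solution itself tends to infinity in probability.
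\end{abstract}
\textbf{Keywords:} stochastic homogenization, unfolding, time-varying media, wave equation, Maxwell's equations, reversible Markov processes

\tableofcontents

\section{Introduction}
This paper concerns the homogenization of hyperbolic equations such as
\begin{equation}\label{eq:model}
\partial_t^2u_\eps-\nabla\cdot\big(a(\tfrac t\eps,\tfrac x\eps)\nabla u_\eps\big)=f,\qquad u_\eps=0\text{ for }t\le0,
\end{equation}
where $a$ is a uniformly elliptic random field that is stationary in space and in time. They describe waves in a material whose microstructure changes as fast as a wave crosses it.

For coefficients that do not depend on time the theory is classical \cite{BLP,BFM}. It extends to coefficients whose variation in time is bounded uniformly in $\eps$ \cite{CS78,CCMM}. These results start from a uniform energy estimate. For \eqref{eq:model}, even with smooth $a$, the usual estimate carries a factor $e^{Ct/\eps}$, and the loss is real. Colombini and Spagnolo \cite{CS84} showed that a coefficient depending periodically on $t/\eps$ alone can destroy convergence. Lurie and Weekes \cite{LW} found exponential accumulation of energy in periodic space-time checkerboards.

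Effective equations are available for special geometries. Examples are moving laminates \cite{Lurie}, which depend on a single variable, and spatially homogeneous media \cite{Garnier}, for which the Fourier modes decouple. The recent numerical study \cite[Section 5.4]{DRV} points to the absence of homogenization results for randomly modulated coefficients. To our knowledge there is no such result for \eqref{eq:model} when $a$ has fluctuations of order one that decorrelate in both space and time.

Our starting point is the approach of Neukamm, Varga and Waurick \cite{NVW} to time-independent media. They conjugate the equation by a unitary unfolding operator, which freezes the coefficients and moves $\eps$ into the differential operator. They solve the result by the Fourier--Laplace transform, using a positivity condition as in \cite{Picard}, and obtain the limit by projecting onto the kernel of the singular part. We carry this scheme over to media that are functions of a \emph{reversible Markov process}, the standard model of fluctuations in thermal equilibrium. There are three results.
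\begin{itemize}
\item The mean field $\E u_\eps$ homogenizes (Theorem \ref{thm:hom}). This holds for systems, on arbitrary open sets and at arbitrary contrast, with no mixing assumption.
\item Under a spectral gap and a nondegeneracy condition, the mean field of \eqref{eq:model} follows a viscous wave equation up to an error $O(\eps)$, uniformly for all times (Theorem \ref{thm:visc}).
\item In media of independent cells, the same nondegeneracy condition forces the energy of $u_\eps$ to diverge in probability (Theorem \ref{thm:inst}).
\end{itemize}
The first result becomes false if reversibility is dropped, or if the density is modulated in time as well (Section \ref{sec:counter}). We do not determine the rate of divergence in the third result, which concerns the derivatives of $u_\eps$ and not $u_\eps$ itself.

Conditioning a solution on the present state of a Markov environment is a classical device \cite{Frisch,GH}. Pillet \cite{Pillet} and Kang and Schenker \cite{KS} used it for the Schr\"odinger equation, where unitarity provides the a priori bound. For a single oscillator with a two-state random frequency, the contrast between a stable mean and unstable second moments goes back to Bourret, Frisch and Pouquet \cite{BFP}. Two ingredients appear to be new: a decreasing energy for the conditioned wave equation in any reversible medium (Lemma \ref{lem:wp}), and the use of reversibility to rule out stationary correctors that depend only on the past (Lemmas \ref{lem:nodecay} and \ref{lem:liouville}).

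\textbf{Structure of the paper.} Section \ref{sec:mot} explains the results on a model. Section \ref{sec:setting} introduces the unfolding operator, and Section \ref{sec:hom} contains the homogenization theorem. The effective viscosity is the subject of Section \ref{sec:visc}, and the divergence of the energy that of Section \ref{sec:inst}. Section \ref{sec:ex} collects examples and counterexamples.

\subsection{Motivation: A checkerboard that is redrawn at random times}\label{sec:mot}
Divide $\R^n$, $n\ge1$, into the unit cubes of a uniformly shifted grid. Let $a(t,\cdot)$ be scalar and constant on each cube. Each cube has its own Poisson clock of rate one. When the clock rings, the value on the cube is redrawn from a fixed law on $[\lambda,\lambda^{-1}]$ that is not a point mass. Write $D=(\partial_t,\nabla)$. For this medium our results read as follows.

\begin{theorem}\label{thm:model}
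There are positive definite matrices $\bar a,\bar b$ and a constant $C$ with the following properties. Let $f\in C_c^\infty((0,\infty)\times\R^n)$ be real, let $u_\eps$ solve \eqref{eq:model}, and let $w_\eps$ solve
\begin{equation}\label{eq:viscous}
\partial_t^2w_\eps-\nabla\cdot\big(\bar a\nabla w_\eps+\eps\bar b\nabla\partial_tw_\eps\big)=f,\qquad w_\eps=0\text{ for }t\le0.
\end{equation}
Then
\[
\sup_{t>0}\|D(\E u_\eps-w_\eps)(t)\|_{L^2(\R^n)}\le C\eps\|Df\|_{L^1(\R;L^2(\R^n))}.
\]
If $f$ does not vanish identically on $(0,T)\times\R^n$, then $\|Du_\eps\|_{L^2((0,T)\times\R^n)}\to\infty$ in probability as $\eps\to0$.
\end{theorem}

To explain the mechanism, write $a(t,x)=a(\tau_x\omega_t)$, where $\omega_t$ is the current configuration and $\tau_x$ is the spatial shift. Let $-N$ be the generator of $(\omega_t)$, and define $U$ by
\[
\E[u_\eps(t,x)\mid\omega_{t/\eps}]=U(t,x,\tau_{x/\eps}\omega_{t/\eps}).
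\]
Passing from $u_\eps$ to $U$ replaces $\nabla$ by $\nabla_\eps=\nabla_x+\eps^{-1}\nabla_\omega$, as in \cite{NVW}. Because $u_\eps$ depends only on the past of the medium, it also replaces $\partial_t$ by $\partial_t+\eps^{-1}N$. Expanding the square of this operator gives
\[
\partial_t^2U+\frac2\eps N\partial_tU+\Big(\frac1{\eps^2}N^2-\nabla_\eps\cdot a\nabla_\eps\Big)U=f.
\]
Reversibility means that $N=N^*\ge0$. The second term is therefore a damping, and the operator in parentheses is selfadjoint and nonnegative. This gives an energy estimate that is uniform in $\eps$. The cell problem becomes $N^2\phi-\nabla_\omega\cdot a(e+\nabla_\omega\phi)=0$, which is the Euler--Lagrange equation of a convex functional.

\section{The operator-theoretic setting for unfolding in space and time}\label{sec:setting}
In this section we fix the media, the notion of solution and the unfolding operator. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ in all spatial and random variables present, and inner products are linear in the first argument. An operator acting on one factor of a tensor product keeps its name on the product. For $\nu>0$, the spaces $L^2_\nu(\R;H)$ and $H^1_\nu(\R;H)$ are taken with respect to $e^{-2\nu t}dt$.

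\paragraph{Differential operators.}
Let $C_1,\dots,C_n\in\R^{l\times k}$ be such that the rank of $C(\eta)=\sum_j\eta_jC_j$ is the same for all $\eta\in\R^n\setminus\{0\}$. Let $Q\subseteq\R^n$ be open. We fix a closed operator
\[
C_x\colon\dom(C_x)\subseteq L^2(Q)^k\to L^2(Q)^l
\]
that acts as $\sum_jC_j\partial_j$ in the sense of distributions and whose domain contains $C_c^\infty(Q)^k$. The domain encodes the boundary condition.

\paragraph{Media.}
Let $(\Omega,\Sigma,\mu)$ be a countably generated probability space with a measurable, measure preserving action $(\tau_x)_{x\in\R^n}$. The unitary group $T_xh=h\circ\tau_x$ on $L^2(\Omega)$ has generator $\nabla_\omega$. Let $(\omega_t)_{t\in\R}$ be a stationary $\Omega$-valued process with marginal $\mu$, defined on a probability space $(\OO,\P)$. We set $\F_I=\sigma(\omega_t:t\in I)$ and write $\E$ for the expectation on either space.

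\begin{assumption}\label{ass:1}
There is a selfadjoint operator $N\ge0$ on $L^2(\Omega)$ such that the following hold.
\begin{enumerate}
\item[(a)] (Reversible Markov dynamics). $\E[h(\omega_t)\mid\F_{\le s}]=(e^{-(t-s)N}h)(\omega_s)$ for $s\le t$ and $h\in L^2(\Omega)$.
\item[(b)] (Homogeneity). The operators $T_x$ and $e^{-tN}$ commute.
\item[(c)] (Ergodicity). The space $\ker(N)\cap\ker(\nabla_\omega)$ consists of the constants.
\item[(d)] (Coefficients). The maps $a\colon\Omega\to\R^{l\times l}$ and $m\colon\Omega\to\R^{k\times k}$ are measurable and symmetric, with eigenvalues in $[\lambda,\lambda^{-1}]$ for some $\lambda>0$, and $Nm=0$.
\end{enumerate}
\end{assumption}

Assumption \ref{ass:1} is in force everywhere except in Section \ref{sec:counter}. From (a) we get
\begin{equation}\label{eq:incr}
\|h(\omega_t)-h(\omega_0)\|^2=2\langle(1-e^{-|t|N})h,h\rangle .
\end{equation}
Hence $m(\tau_x\omega_t)$ does not depend on $t$. By (a), multiplication by $m$ then commutes with $N$, so that $mN$ is selfadjoint and nonnegative.

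\paragraph{Solutions.}
Set $a_\eps(t,x)=a(\tau_{x/\eps}\omega_{t/\eps})$ and $m_\eps(x)=m(\tau_{x/\eps}\omega_0)$. Fix $\nu>0$ and deterministic data $f\in L^2_\nu(\R;L^2(Q)^k)$ and $g\in H^1_\nu(\R;L^2(Q)^l)$ that vanish for $t<0$. We consider
\begin{equation}\label{eq:main}
m_\eps\partial_t^2u+C_x^*a_\eps(C_xu-g)=f .
\end{equation}
A time-dependent random quantity $v$ is called \emph{adapted} if $v(t)$ is $\F_{\le t/\eps}$-measurable for a.e.~$t$.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:main} is an adapted $u$ that vanishes for $t\le0$, for which $u$, $\partial_tu$ and $C_xu$ belong to $L^2_{\rm loc}(\R;L^2(Q\times\OO))$, and which satisfies
\begin{equation}\label{eq:weak}
(m_\eps\partial_tu(t),\varphi)_{L^2(Q)}=\int_0^t(f,\varphi)_{L^2(Q)}-(a_\eps(C_xu-g),C_x\varphi)_{L^2(Q)}\,ds
\end{equation}
in $L^2(\OO)$, for every $\varphi\in\dom(C_x)$ and a.e.~$t$.
\end{definition}

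Proposition \ref{prop:lift} below shows that solutions are unique, and that they exist if $Na\in L^\infty(\Omega)$.

\paragraph{The unfolding operator.}
The stochastic unfolding operator of \cite{NV,NVW} is the unitary map
\[
(\T_\eps v)(x,\omega)=v(x,\tau_{-x/\eps}\omega)\qquad\text{on }L^2(Q\times\Omega).
\]
It commutes with $N$. For a square integrable $v(t)$ on $\OO$ we define a function $\Pi_\eps v(t)$ on $\Omega$, and the \emph{space-time unfolding operator} $\U_\eps$, by
\[
(\Pi_\eps v(t))(\omega_{t/\eps})=\E[v(t)\mid\omega_{t/\eps}],\qquad \U_\eps=\T_\eps\Pi_\eps .
\]
Both are contractions at each time, and $\Pi_\eps C_x\subseteq C_x\Pi_\eps$. Moreover,
\begin{equation}\label{eq:rules}
\E\,\U_\eps v=\E v,\qquad\U_\eps(a_\eps v)=a\,\U_\eps v,\qquad\U_\eps(m_\eps v)=m\,\U_\eps v .
\end{equation}

\begin{lemma}\label{lem:time}
Let $H$ be a separable Hilbert space and let $v\in H^1_{\rm loc}([t_0,\infty);L^2(\OO;H))$ be adapted. Then
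\begin{equation}\label{eq:duhamel}
\Pi_\eps v(t)=e^{-(t-t_0)N/\eps}\,\Pi_\eps v(t_0)+\int_{t_0}^te^{-(t-s)N/\eps}\,\Pi_\eps\partial_tv(s)\,ds\qquad(t\ge t_0).
\end{equation}
If $\Pi_\eps v(t_0)=0$, then $\partial_t\Pi_\eps v$ and $N\Pi_\eps v$ are locally square integrable, and
\[
\Pi_\eps\partial_tv=(\partial_t+\eps^{-1}N)\Pi_\eps v .
\]
\end{lemma}
\begin{proof}
Let $s\le t$, let $w(s)$ be $\F_{\le s/\eps}$-measurable, and let $h\in L^2(\Omega;H)$. By Assumption \ref{ass:1}(a) and $N=N^*$,
\[
\langle w(s),h(\omega_{t/\eps})\rangle=\langle w(s),(e^{-(t-s)N/\eps}h)(\omega_{s/\eps})\rangle=\langle e^{-(t-s)N/\eps}\Pi_\eps w(s),h\rangle .
\]
Applying this to each term of $v(t)=v(t_0)+\int_{t_0}^t\partial_tv$ gives \eqref{eq:duhamel}. The last claim follows by the Fourier--Laplace transform, since $z(z+N/\eps)^{-1}$ has norm at most one for $\Re z>0$.
\end{proof}

\paragraph{The unfolded differential operator.}
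We combine the spatial derivative and the generator into one closed operator, and enlarge the coefficient and the datum accordingly:
\[
\D_\eps U=\big(\T_\eps C_x\T_\eps^{-1}U,\ \eps^{-1}NU\big),\qquad\A=\begin{pmatrix}a&0\\0&m\end{pmatrix},\qquad\mathbf g=(g,0).
\]
The operators $C_x$ and $N$ act on different factors. Therefore the functions $\T_\eps(\varphi\otimes h)$ with $\varphi\in\dom(C_x)$ and $h\in\dom(N)$ span a core for $\D_\eps$. For deterministic $\varphi\in\dom(C_x)$ and for $U\in\dom(\D_\eps)$ we have
\begin{equation}\label{eq:mean}
\D_\eps\varphi=(C_x\varphi,0),\qquad\E U\in\dom(C_x),\qquad\E\D_\eps U=(C_x\E U,0).
\end{equation}

By Assumption \ref{ass:1}(b), the operators $-i\nabla_\omega$ and $N$ have a joint spectral measure on $\R^n\times[0,\infty)$. By (c), its atom at the origin is the projection $\E$. Let $\mathscr D$ be the space of scalar or vector valued functions in $L^2(\Omega)$ with compact spectral support. We define
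\[
\CC_\omega=c(-i\nabla_\omega,N),\qquad c(\eta,r)v=(iC(\eta)v,\,rv),\qquad\CC_jv=(C_jv,0).
\]
Thus $\CC_\omega h=(C_\omega h,Nh)$ with $C_\omega=\sum_jC_j\partial_{\omega,j}$, and $\mathscr D$ is a core for $\CC_\omega$ and for $\CC_\omega^*$. For scalar $\varphi\in C_c^\infty(Q)$ and $h\in\mathscr D$ the product rule gives
\begin{equation}\label{eq:product}
\begin{aligned}
\D_\eps(\varphi\otimes h)&=\textstyle\sum_j\partial_j\varphi\otimes\CC_jh+\eps^{-1}\varphi\otimes\CC_\omega h,\\
\D_\eps^*(\varphi\otimes h)&=-\textstyle\sum_j\partial_j\varphi\otimes\CC_j^*h+\eps^{-1}\varphi\otimes\CC_\omega^*h .
\end{aligned}
\end{equation}
Let $R=\overline{\ran}(\CC_\omega)$. Let $K$ and $K_*$ be the mean-zero elements of $\ker(\CC_\omega)$ and $\ker(\CC_\omega^*)$. Then
\begin{equation}\label{eq:decomp}
\ker(\CC_\omega)=\C^k\oplus K,\qquad L^2(\Omega)^{l+k}=\C^{l+k}\oplus R\oplus K_* .
\end{equation}

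\begin{lemma}\label{lem:rank}
The spaces $K\cap\mathscr D$ and $K_*\cap\mathscr D$ are dense in $K$ and $K_*$. Moreover, $\CC_jK\subseteq R$ for every $j$.
\end{lemma}
\begin{proof}
The projections onto $K$ and $K_*$ are matrix functions of $(-i\nabla_\omega,N)$. They vanish at the origin, and elsewhere they project onto $\ker c(\eta,r)$ and $\ker c(\eta,r)^*$. In particular they preserve $\mathscr D$, which proves the first claim.

For the second claim it suffices to show that $\CC_j\ker c(\eta,r)\subseteq\ran c(\eta,r)$ whenever $(\eta,r)\ne0$. If $r>0$, the kernel is trivial. Let $r=0$ and $\eta\neq0$. Since the rank is constant, the projection $p(\eta)$ onto $\ker C(\eta)$ is smooth in $\eta$. Differentiating $C(\eta)p(\eta)=0$ gives $C_jp(\eta)=-C(\eta)\partial_jp(\eta)$.
\end{proof}

\section{Homogenization of (abstract) wave equations}\label{sec:hom}
We first define the effective coefficients. By the Lax--Milgram lemma, for $e\in\C^l$ and $v\in\C^k$ there are unique elements
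\[
\mathbb Ge\in(e,0)+R\ \text{ with }\ \A\mathbb Ge\perp R,\qquad\mathbb Mv\in v+K\ \text{ with }\ m\mathbb Mv\perp K .
\]
Let $\bar ae$ be the $\C^l$-component of $\E[\A\mathbb Ge]$, and let $\bar mv=\E[m\mathbb Mv]$. These matrices are real and symmetric. For real $e$ and $v$ they are given by
\begin{equation}\label{eq:cell}
\begin{aligned}
e\cdot\bar ae&=\inf_{\phi\in\dom(\CC_\omega)}\E\big[\,|a^{1/2}(e+C_\omega\phi)|^2+|m^{1/2}N\phi|^2\,\big],\\
v\cdot\bar mv&=\inf_{h\in K}\E\big[\,|m^{1/2}(v+h)|^2\,\big].
\end{aligned}
\end{equation}
Their eigenvalues lie in $[\lambda,\lambda^{-1}]$. The homogenized equation is
\begin{equation}\label{eq:hom}
\bar m\partial_t^2\bar u+C_x^*\bar a(C_x\bar u-g)=f,\qquad\bar u=0\text{ for }t\le0 .
\end{equation}

\begin{theorem}\label{thm:hom}
Let $u_\eps$ be a solution of \eqref{eq:main}, let $U_\eps=\U_\eps u_\eps$, and let $\bar u$ solve \eqref{eq:hom}. As $\eps\to0$,
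\begin{equation}\label{eq:corrector}
\begin{aligned}
U_\eps&\to\mathbb M\bar u&&\text{strongly in }H^1_\nu(\R;L^2(Q\times\Omega)),\\
\D_\eps U_\eps-\mathbf g&\to\mathbb G(C_x\bar u-g)&&\text{strongly in }L^2_\nu(\R;L^2(Q\times\Omega)).
\end{aligned}
\end{equation}
In particular, $\E u_\eps\to\bar u$ strongly in $H^1_\nu(\R;L^2(Q))\cap L^2_\nu(\R;\dom(C_x))$, and
\[
\E[m_\eps\partial_tu_\eps]\to\bar m\partial_t\bar u,\qquad\E[a_\eps(C_xu_\eps-g)]\to\bar a(C_x\bar u-g)\qquad\text{strongly in }L^2_\nu(\R;L^2(Q)).
\]
\end{theorem}

We prepare the proof by studying the \emph{unfolded equation}
\begin{equation}\label{eq:unfolded}
\partial_t^2\langle mU,\Phi\rangle+\frac2\eps\,\partial_t\langle mNU,\Phi\rangle+\langle\A(\D_\eps U-\mathbf g),\D_\eps\Phi\rangle=\langle f,\Phi\rangle\qquad(\Phi\in\dom(\D_\eps)).
\end{equation}
It is understood in the sense of distributions in $t$. A solution is required to vanish for $t\le0$ and to satisfy $U,\partial_tU,\D_\eps U\in L^2_{\rm loc}(\R;L^2(Q\times\Omega))$. In the next lemma $f$ may also depend on $\omega$.

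\begin{lemma}\label{lem:wp}
Equation \eqref{eq:unfolded} has exactly one solution. With $C$ depending only on $\lambda$, it satisfies
\begin{equation}\label{eq:apriori}
\|\partial_tU\|_{L^2_\nu}+\|\D_\eps U\|_{L^2_\nu}\le\frac C\nu\big(\|f\|_{L^2_\nu}+\|\partial_tg\|_{L^2_\nu}\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $\hat U(z)=\int e^{-zt}U(t)\,dt$ for $\Re z\ge\nu$. The transformed equation is
\begin{equation}\label{eq:laplace}
\mathfrak b_z(\hat U,\Phi):=z^2\langle m\hat U,\Phi\rangle+\frac{2z}\eps\langle mN\hat U,\Phi\rangle+\langle\A\D_\eps\hat U,\D_\eps\Phi\rangle=\langle\hat f,\Phi\rangle+\langle\A\hat{\mathbf g},\D_\eps\Phi\rangle .
\end{equation}
The form $\mathfrak b_z$ is bounded on $\dom(\D_\eps)$. Since $mN\ge0$,
\begin{equation}\label{eq:coercive}
\Re\big(\bar z\,\mathfrak b_z(\Phi,\Phi)\big)\ge(\Re z)\big(|z|^2\langle m\Phi,\Phi\rangle+\langle\A\D_\eps\Phi,\D_\eps\Phi\rangle\big).
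\end{equation}
Hence \eqref{eq:laplace} has a unique solution. It is holomorphic for $\Re z>\nu$ and satisfies
\begin{equation}\label{eq:zbound}
|z|\,\|\hat U\|+\|\D_\eps\hat U\|\le\frac C{\Re z}\big(\|\hat f\|+|z|\,\|\hat g\|\big).
\end{equation}
The theorems of Paley--Wiener and Plancherel yield a solution that satisfies \eqref{eq:apriori}.

For uniqueness, let $U$ be a solution with zero data. Let $\zeta$ be smooth, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Then $\zeta U$ has compact support in time. It solves \eqref{eq:unfolded} with right-hand side $m(\zeta''U+2\zeta'\partial_tU+2\eps^{-1}\zeta'NU)$, which is supported in $[T,T+1]$. So \eqref{eq:zbound} gives $\|\partial_t(\zeta U)\|_{L^2_{\nu'}}\le C'e^{-\nu'T}$ for all $\nu'\ge1$, with $C'$ independent of $\nu'$. Letting $\nu'\to\infty$ shows that $U=0$ for $t\le T$.
\end{proof}

When $\Omega$ is a single point, the lemma gives the well-posedness of \eqref{eq:hom}.

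\begin{proposition}\label{prop:lift}
(a) If $u$ solves \eqref{eq:main}, then $\U_\eps u$ solves \eqref{eq:unfolded}.

(b) Equation \eqref{eq:main} has at most one solution.

(c) If the entries of $a$ lie in $\dom(N)$ and $Na\in L^\infty(\Omega)$, then it has a solution.
\end{proposition}
\begin{proof}
(a) Let $U=\U_\eps u$ and $V=\U_\eps\partial_tu$. By Lemma \ref{lem:time}, $U$ has the required regularity and $V=\partial_tU+\eps^{-1}NU$. Denote by $y_\varphi(t)$ the right-hand side of \eqref{eq:weak}. We apply Lemma \ref{lem:time} to $y_\varphi$ and pair with $h\in\dom(N)$. For $\Phi=\T_\eps(\varphi\otimes h)$, this and \eqref{eq:rules} give
\[
\partial_t\langle mV,\Phi\rangle+\eps^{-1}\langle mV,N\Phi\rangle+\langle a(\T_\eps C_x\T_\eps^{-1}U-g),\T_\eps C_x\T_\eps^{-1}\Phi\rangle=\langle f,\Phi\rangle .
\]
Inserting $V$ and using that $m$ commutes with $N$, we obtain \eqref{eq:unfolded} for these $\Phi$. They span a core.

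(b) Let $u$ be a solution with zero data. Fix times $t_0\le t_1\le\dots\le t_J$ with $t_0\le0$, and bounded functions $h_1,\dots,h_J$ on $\Omega$. Put $Z_0=1$ and $Z_j=Z_{j-1}h_j(\omega_{t_j/\eps})$. We claim that $\Pi_\eps(Z_ju)$ and all $\Pi_\eps(Z_jy_\varphi)$ vanish on $[t_j,\infty)$.

They vanish at time $t_j$. This is clear for $j=0$. For $j\ge1$ it follows by induction, because at that time the factor $h_j$ can be taken out of $\Pi_\eps$. On $[t_j,\infty)$ the function $Z_ju$ is adapted. The proof of (a) therefore shows that $\U_\eps(Z_ju)$, extended by zero to $t<t_j$, solves \eqref{eq:unfolded} with zero data and initial time $t_j$. By Lemma \ref{lem:wp} it vanishes. Then $\Pi_\eps(Z_j\partial_tu)=0$ by Lemma \ref{lem:time}. So $\Pi_\eps(Z_jy_\varphi)$ vanishes almost everywhere, and by \eqref{eq:duhamel} everywhere, on $[t_j,\infty)$. This proves the claim.

Consequently $\E[Z_Ju(t)]=0$ for $t\ge t_J$. Such products $Z_J$ span a dense subspace of $L^2(\F_{\le t/\eps})$, so $u(t)=0$.

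(c) Take increasing finite-dimensional subspaces with dense union in $\dom(C_x)$. The corresponding Galerkin solutions $u^j$ are adapted. Let $q=C_xu^j-g$. Lemma \ref{lem:time}, applied to the entries of $q\otimes\bar q$ at each $x$ and paired with $T_{x/\eps}a$, gives
\[
\frac d{dt}\big(\langle m_\eps\partial_tu^j,\partial_tu^j\rangle+\langle a_\eps q,q\rangle\big)=2\Re\langle f,\partial_tu^j\rangle-2\Re\langle a_\eps\partial_tg,q\rangle-\eps^{-1}\langle(Na)_\eps q,q\rangle .
\]
For fixed $\eps$, Gronwall's lemma bounds $\partial_tu^j$ and $C_xu^j$ in $L^2(Q\times\OO)$, uniformly in $j$ and locally uniformly in $t$. Any weak limit is adapted and satisfies \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Fix $z$ with $\Re z=\nu$. We omit hats and first show convergence of the solutions $U_\eps$ of \eqref{eq:laplace}. The compactness argument follows the one in \cite{NVW}. By \eqref{eq:zbound}, along a subsequence,
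\[
U_\eps\rightharpoonup U,\qquad\D_\eps U_\eps\rightharpoonup G .
\]
Put $S=\A(G-\mathbf g)$ and $\bar u=\E U$. By \eqref{eq:mean} and the closedness of $C_x$, we have $\bar u\in\dom(C_x)$ and $\E G=(C_x\bar u,0)$. Below, $\varphi\in C_c^\infty(Q)$ and $h\in\mathscr D$.

\emph{Step 1: Structure of $U$ and $G$.} By \eqref{eq:product},
\[
\langle\D_\eps U_\eps,\varphi\otimes h\rangle=-\textstyle\sum_j\langle\CC_jU_\eps,\partial_j\varphi\otimes h\rangle+\eps^{-1}\langle U_\eps,\varphi\otimes\CC_\omega^*h\rangle .
\]
Multiplying by $\eps$ and passing to the limit gives $U(x)\in\ker(\CC_\omega)$ for a.e.~$x$. By Lemma \ref{lem:rank} and \eqref{eq:decomp}, it follows that $\CC_jU(x)\perp K_*$. Taking $h\in K_*\cap\mathscr D$ in the same identity now shows that $G(x)\perp K_*$. Thus $G(x)\in(C_x\bar u(x),0)+R$.

\emph{Step 2: The cell problems.} Test \eqref{eq:laplace} with $\eps\varphi\otimes h$. The damping term tends to zero, because $\eps^{-1}NU_\eps$ is bounded. In the limit we obtain $S(x)\perp R$, that is,
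\[
G-\mathbf g=\mathbb G(C_x\bar u-g).
\]
Next, test with $\varphi\otimes h$ for $h\in K\cap\mathscr D$. The damping term vanishes since $Nh=0$, and the term with $f$ vanishes since $\E h=0$. The limit is
\[
z^2\langle mU,\varphi\otimes h\rangle+\textstyle\sum_j\langle S,\partial_j\varphi\otimes\CC_jh\rangle=0 .
\]
The sum is zero by Lemma \ref{lem:rank}. Hence $mU(x)\perp K$, which means that $U=\mathbb M\bar u$.

\emph{Step 3: The effective equation.} For a deterministic $\Phi\in\dom(C_x)$ the damping term vanishes again. The limit of \eqref{eq:laplace} is
\[
z^2\langle\bar m\bar u,\Phi\rangle+\langle\bar a(C_x\bar u-g),C_x\Phi\rangle=\langle f,\Phi\rangle .
\]
This is the transform of \eqref{eq:hom}. It determines $\bar u$, and hence $U$ and $G$, so the whole family converges.

\emph{Step 4: Strong convergence.} The choice $\Phi=\bar u$ and the two orthogonality relations of Step 2 give
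\[
z^2\langle mU,U\rangle+\langle\A G,G\rangle=\langle f,U\rangle+\langle\A\mathbf g,G\rangle=\lim_{\eps\to0}\mathfrak b_z(U_\eps,U_\eps).
\]
We multiply by $\bar z$, take real parts and use \eqref{eq:coercive}. This yields
\[
\limsup_{\eps\to0}\big(|z|^2\langle mU_\eps,U_\eps\rangle+\langle\A\D_\eps U_\eps,\D_\eps U_\eps\rangle\big)\le|z|^2\langle mU,U\rangle+\langle\A G,G\rangle .
\]
So both weak limits are strong.

By \eqref{eq:zbound} we may apply dominated convergence on the line $\Re z=\nu$. Plancherel's theorem and Proposition \ref{prop:lift}(a) then give \eqref{eq:corrector}. The remaining assertions follow from \eqref{eq:rules} and \eqref{eq:mean}.
\end{proof}

\begin{remark}
Running the medium $\theta$ times faster replaces $N$ by $\theta N$. By \eqref{eq:cell}, $\bar a$ is nondecreasing in $\theta$ and at most $\E a$. As $\theta\to0$ it converges to the effective matrix of the frozen medium, if that medium is ergodic.
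\end{remark}

\section{Effective viscosity and an error estimate for all times}\label{sec:visc}
In this section and the next we consider \eqref{eq:model}. Thus $k=1$, $l=n$, $C(\eta)=\eta$, $m=1$ and $g=0$. We assume the spectral gap
\begin{equation}\label{eq:gap}
\|Nh\|^2+\|\nabla_\omega h\|^2\ge c_0\|h\|^2\qquad\text{for }h\in\mathcal V_0:=\{h\in\dom(N)\cap\dom(\nabla_\omega):\E h=0\},
\end{equation}
with some $c_0>0$. Then $\mathbb Ge=(e+\nabla_\omega\phi_e,N\phi_e)$, where $\phi_e\in\mathcal V_0$ is the unique solution of
\begin{equation}\label{eq:phi}
\langle N\phi_e,N\psi\rangle+\langle a(e+\nabla_\omega\phi_e),\nabla_\omega\psi\rangle=0\qquad(\psi\in\mathcal V_0).
\end{equation}
We define the symmetric matrix $\bar b\ge0$, the \emph{effective viscosity}, by
\[
e\cdot\bar be=2\langle N\phi_e,\phi_e\rangle\qquad(e\in\R^n).
\]
It is positive definite unless $N\phi_e=0$ for some $e\ne0$, that is, unless some corrector does not change in time.

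\begin{theorem}\label{thm:visc}
Let $Q=\R^n$, assume \eqref{eq:gap}, and let $\bar b$ be positive definite. There is a constant $C$ such that the following holds for all $\eps>0$ and $f\in C_c^\infty((0,\infty)\times\R^n)$. If $u_\eps$ solves \eqref{eq:model} and $w_\eps$ solves \eqref{eq:viscous}, then
\[
\sup_{t>0}\|D(\E u_\eps-w_\eps)(t)\|_{L^2(\R^n)}\le C\eps\|Df\|_{L^1(\R;L^2(\R^n))}.
\]
\end{theorem}

The estimate is invariant under the rescaling $(t,x)\mapsto(t/\eps,x/\eps)$, so we take $\eps=1$. After the Fourier transform in $x$, the operator $\T_1\nabla\T_1^{-1}$ becomes $\nabla_\omega+i\xi$. Equation \eqref{eq:laplace} splits into the equations
\begin{equation}\label{eq:fibre}
\mathfrak b_{z,\xi}(\hat U,\psi):=\langle(z+N)\hat U,(\bar z+N)\psi\rangle+\langle a(\nabla_\omega+i\xi)\hat U,(\nabla_\omega+i\xi)\psi\rangle=\hat f(z,\xi)\,\overline{\E\psi}
\end{equation}
on $\C\oplus\mathcal V_0$. The symbol of \eqref{eq:viscous} is $P_0(z,\xi)=z^2+\xi\cdot\bar a\xi+z\,\xi\cdot\bar b\xi$.

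\begin{lemma}\label{lem:symbol}
For $(z,\xi)$ near $0$ in $\C\times\R^n$ there are analytic functions $\chi(z,\xi)\in\mathcal V_0$ and $P(z,\xi)\in\C$ such that $\mathfrak b_{z,\xi}(1+\chi,\psi)=P\,\overline{\E\psi}$ for all $\psi\in\C\oplus\mathcal V_0$, and
\[
|P-P_0|\le C|\xi|^2(|z|+|\xi|)^2 .
\]
\end{lemma}
\begin{proof}
On $\mathcal V_0$ the form $\mathfrak b_{z,\xi}$ is a polynomial in $(z,\xi)$ with bounded coefficients, and $\mathfrak b_{0,0}$ is coercive by \eqref{eq:gap}. For $(z,\xi)$ near $0$ there is therefore a unique $\phi_e(z,\xi)\in\mathcal V_0$, analytic in $(z,\xi)$ and linear in $e$, with
\[
\mathfrak b_{z,\xi}(\phi_e(z,\xi),\psi)=-\langle ae,(\nabla_\omega+i\xi)\psi\rangle\qquad(\psi\in\mathcal V_0).
\]
Set $A(z,\xi)e=\E[a(e+(\nabla_\omega+i\xi)\phi_e(z,\xi))]$. The first assertion holds with $\chi=i\phi_\xi(z,\xi)$ and $P=z^2+\xi\cdot A(z,\xi)\xi$.

For real $z$ and $e$ we have
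\[
e\cdot A(z,\xi)e=\min_{\phi\in\mathcal V_0}\Big(\|(z+N)\phi\|^2+\|a^{1/2}(e+(\nabla_\omega+i\xi)\phi)\|^2\Big).
\]
Replacing $\phi$ by $\bar\phi$ shows that this is even in $\xi$. At the origin its value is $e\cdot\bar ae$. Since $\phi_e$ is the minimizer there, its derivative in $z$ at the origin is $2\langle N\phi_e,\phi_e\rangle$. The estimate follows from Taylor's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:visc}]
Let $z=i\kappa$ with $\kappa\in\R$, and let $0<|\xi|\le1$. Put
\[
\varrho=|\kappa|+|\xi|,\qquad\kappa_\xi=(\xi\cdot\bar a\xi)^{1/2},\qquad\delta=\big||\kappa|-\kappa_\xi\big|+|\xi|^2 .
\]
We have $|\Re P_0|\ge c\varrho\,||\kappa|-\kappa_\xi|$ and $|\operatorname{Im}P_0|\ge c|\kappa||\xi|^2$. Distinguishing the cases $|\kappa|\ge\kappa_\xi/2$ and $|\kappa|<\kappa_\xi/2$, we find $|P_0|\ge c\varrho\delta$. By Lemma \ref{lem:symbol} there is thus $\varrho_0>0$ such that, for $\varrho\le\varrho_0$,
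\begin{equation}\label{eq:diff}
|P|\ge\tfrac12|P_0|,\qquad\varrho\,|P^{-1}-P_0^{-1}|\le C\varrho\,|\xi|^2\delta^{-2}.
\end{equation}
Note also that $\int_\R|\xi|^2\delta^{-2}\,d\kappa\le4$.

Let $\zeta$ be a Schwartz function on $\R^{1+n}$ with integral one, whose Fourier transform is supported in $\{\varrho<\varrho_0\}$. Set $f_1=\zeta*f$. Then $\|f-f_1\|_{L^1L^2}\le C\|Df\|_{L^1L^2}$. For $\xi\ne0$ define
\[
U_1(t,\xi)=\frac1{2\pi}\int_\R e^{i\kappa t}\,\frac{(1+\chi)\hat f_1}{P}(i\kappa,\xi)\,d\kappa,\qquad w^1(t,\xi)=\frac1{2\pi}\int_\R e^{i\kappa t}\,\frac{\hat f_1}{P_0}(i\kappa,\xi)\,d\kappa .
\]
These are Schwartz functions of $t$. At wave vector $\xi$ they solve the unfolded equation and \eqref{eq:viscous}, respectively, with right-hand side $f_1$. By \eqref{eq:diff},
\begin{equation}\label{eq:low}
|(\partial_t,i\xi)(\E U_1-w^1)(t,\xi)|\le C\sup_\kappa\varrho\,|\hat f(i\kappa,\xi)|\le C\int_\R|(\partial_t,i\xi)f(s,\xi)|\,ds .
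\end{equation}
Here and below, the argument $(s,\xi)$ indicates the Fourier transform in $x$ alone.

Let $U=\U_1u_1$. It is smooth in time by \eqref{eq:zbound}. For a.e.~$\xi$, the difference $W=U(\cdot,\xi)-U_1(\cdot,\xi)$ solves the unfolded equation with right-hand side $f-f_1$. Testing with $\partial_tW$ and dropping the damping term gives
\[
\frac d{dt}\Big(\|\partial_tW\|^2+\|NW\|^2+\|a^{1/2}(\nabla_\omega+i\xi)W\|^2\Big)\le2|(f-f_1)(t,\xi)|\,\|\partial_tW\| .
\]
The energy on the left tends to zero as $t\to-\infty$. Since $\E(\nabla_\omega+i\xi)W=i\xi\,\E W$, we obtain
\[
|(\partial_t,i\xi)\E W(t)|\le C\int_\R|(f-f_1)(s,\xi)|\,ds .
\]
The energy inequality for \eqref{eq:viscous} gives the same bound for $w_1-w^1$. We add these two bounds to \eqref{eq:low}, take the $L^2$ norm in $\xi$, and use Minkowski's inequality.
\end{proof}

\section{Divergence of the energy}\label{sec:inst}
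We now turn from the mean field to $u_\eps$ itself.

\begin{assumption}[Independent cells]\label{ass:2}
We have $\Omega=[0,1)^n\times S^{\Z^n}$ for a Polish space $S$, with
\[
\tau_x\big(y,(s_j)_j\big)=\big(y+x-\lfloor y+x\rfloor,\ (s_{j+\lfloor y+x\rfloor})_j\big).
\]
The process is $\omega_t=(y,(s_j(t))_j)$. Here $y$ is uniformly distributed, and the $s_j$ are copies of a stationary reversible c\`adl\`ag Markov process with a spectral gap. All of these are independent.
\end{assumption}

The coefficient $a$ may depend on any number of cells. The spectral gap tensorizes, so $\ker(N)$ consists of the functions of $y$, and $N\ge c>0$ on its orthogonal complement. Together with the Poincar\'e inequality on the torus, this gives \eqref{eq:gap}. In particular $\bar b$ is defined.

\begin{theorem}\label{thm:inst}
Let Assumption \ref{ass:2} hold and let $\bar b$ be positive definite. Let $f$ be real and let $u_\eps$ solve \eqref{eq:model}. If $O\subseteq(0,\infty)\times Q$ is open and the distribution $\nabla f$ does not vanish on $O$, then
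\[
\|Du_\eps\|_{L^2(O)}\to\infty\qquad\text{in probability as }\eps\to0 .
\]
\end{theorem}

We take for $\OO$ the path space of $(\omega_t)$. Shifts in time and space induce a strongly continuous unitary group $(T_{t,x})$ on $L^2(\OO)$, with $T_{t,x}h(\omega_0)=h(\tau_x\omega_t)$. In this section all functions are real. The following two lemmas are stated for $\eps=1$, with $a(t,x)=a(\tau_x\omega_t)$. The first one says that a free wave cannot die out.

\begin{lemma}\label{lem:nodecay}
Let $v\in C^1([0,\infty);L^2(\R^n\times\OO))$, and let $Dv$ be bounded and continuous in $t$ with values in $L^2(\R^n\times\OO)$. Assume that $v(t)$ and $\partial_tv(t)$ are $\F_{[0,t]}$-measurable, and that
\[
\partial_t^2v=\nabla\cdot(a\nabla v)\quad(t>0),\qquad\int_0^\infty\|\partial_tv(t)\|^2\,dt<\infty .
\]
Then $v(0)=\partial_tv(0)=0$.
\end{lemma}
\begin{proof}
For $s>0$ the function $v^s(t)=T_{s,0}v(t-s)$ solves the same equation on $(s,\infty)$. Since $a$ is symmetric, the Wronskian
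\[
\sigma_s=\langle v(t),\partial_tv^s(t)\rangle-\langle\partial_tv(t),v^s(t)\rangle
\]
does not depend on $t\ge s$. By the Cauchy--Schwarz inequality, $\|v(t)\|^2\le C(1+t)$. Therefore
\[
\frac{\sigma_s^2}{1+t}\le C\big(\|\partial_tv(t)\|^2+\|\partial_tv(t-s)\|^2\big).
\]
The right-hand side is integrable in $t$, so $\sigma_s=0$.

Write $v(0)=v_0(\cdot,\omega_0)$ and $\partial_tv(0)=q_0(\cdot,\omega_0)$. At $t=s$ the identity $\sigma_s=0$ reads $\langle\Pi_1v(s),q_0\rangle=\langle\Pi_1\partial_tv(s),v_0\rangle$. Let $U$ and $V$ be the integrals of $\Pi_1v$ and $\Pi_1\partial_tv$ against $e^{-s}ds$ over $(0,\infty)$. Then
\begin{equation}\label{eq:wronski}
\langle U,q_0\rangle=\langle V,v_0\rangle .
\end{equation}
We now integrate \eqref{eq:duhamel} against $e^{-t}dt$, first for $v$ and then for $(\partial_tv,\varphi)_{L^2(\R^n)}$ with $\varphi\in H^1(\R^n)$. Writing $\tilde a(x,\omega)=a(\tau_x\omega)$, we get
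\begin{equation}\label{eq:UV}
(1+N)U=V+v_0,\qquad\langle V,(1+N)\Phi\rangle+\langle\tilde a\nabla U,\nabla\Phi\rangle=\langle q_0,\Phi\rangle .
\end{equation}
The second identity holds for simple tensors, and by density for all $\Phi\in\dom(\nabla)\cap\dom(N)$. The choice $\Phi=U$ gives
\[
\|V\|^2+\langle\tilde a\nabla U,\nabla U\rangle=\langle q_0,U\rangle-\langle V,v_0\rangle=0
\]
by \eqref{eq:wronski}. Hence $V=0$ and $U=0$. Now \eqref{eq:UV} gives $v_0=q_0=0$.
\end{proof}

The second lemma shows that the hyperbolic cell problem has no nontrivial solution that depends only on the past.

\begin{lemma}\label{lem:liouville}
Let Assumption \ref{ass:2} hold and let $\bar b$ be positive definite. Let $X=(p,F)\in L^2(\OO)^{1+n}$ be $\F_{\le0}$-measurable. Assume that $X(t,x)=T_{t,x}X$ satisfies
\begin{equation}\label{eq:stationary}
\partial_tF=\nabla p,\qquad\partial_iF_j=\partial_jF_i,\qquad\partial_tp=\nabla\cdot(aF)
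\end{equation}
in the sense of distributions on $\R^{1+n}$. Then $F=0$.
\end{lemma}
\begin{proof}
Write $\mathsf P_s=\E[\,\cdot\mid\F_{\ge s}]$. Let $w$ be a bounded function of $y$ and of the paths of finitely many cells on some interval $[-\ell,0]$, with $\E[w\mid\omega_0]=0$. Since the cells are independent, such $w$ are dense in $L^2(\F_{\le0})\ominus L^2(\sigma(\omega_0))$.

\emph{Step 1: A Bessel inequality.} We claim that
\begin{equation}\label{eq:bessel}
\int_{\R^n}\|\mathsf P_0(w\,T_{0,x}Y)\|^2\,dx\le C_w\|(\mathsf P_{-\ell}-\mathsf P_0)Y\|^2\qquad(Y\in L^2(\OO)).
\end{equation}
Let $w_x=T_{0,-x}w$. The left-hand side equals $\int\|\mathsf P_0(w_xY)\|^2dx$. Conditionally on $\F_{\ge0}$, the variables $w_x$ are centered, and $w_x$ and $w_{x'}$ are independent once $|x-x'|$ exceeds a constant. Hence
\[
\Big\|\int\psi(x)w_x\,dx\Big\|^2\le C_w\int\|\psi(x)\|^2dx
\]
for all $\F_{\ge0}$-measurable $\psi$ with compact support in $x$. By duality, the left-hand side of \eqref{eq:bessel} is at most $C_w\|Y\|^2$. It does not change when $Y$ is replaced by $(\mathsf P_{-\ell}-\mathsf P_0)Y$, which proves the claim.

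\emph{Step 2: $X$ is a function of $\omega_0$.} For $t\in\R$ set
\[
Z(t,x)=(q,H)(t,x)=\mathsf P_0\big(w\,X(t,x)\big).
\]
By \eqref{eq:bessel}, $Z$ is bounded and continuous in $t$ with values in $L^2(\R^n\times\OO)$, and
\[
\|Z(t)\|^2\le C_w\|(\mathsf P_{-\ell-t}-\mathsf P_{-t})X\|^2=C_w\big(\|\mathsf P_{-\ell-t}X\|^2-\|\mathsf P_{-t}X\|^2\big).
\]
The right-hand side telescopes, so that $\int_\R\|Z(t)\|^2dt\le C_w\ell\|X\|^2$.

Let $\bar X(\omega_0)=\E[X\mid\omega_0]$. For $s\ge0$ we have $\mathsf P_sX=(e^{-sN}\bar X)(\omega_s)$, which converges exponentially fast to $\E[X\mid y]$. Thus $\|Z(t)\|$ decays exponentially as $t\to-\infty$, and we may define
\[
v(t)=\int_{-\infty}^tq(s)\,ds .
\]
Since $\partial_tH=\nabla q$, we have $Dv=Z$. For $t>0$ the coefficient $a(t,x)$ is $\F_{\ge0}$-measurable, so $\partial_tq=\nabla\cdot(aH)$ there. By the Markov property, $Z(t)$ is $\F_{[0,t]}$-measurable for $t\ge0$ and $\sigma(\omega_0)$-measurable for $t\le0$.

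Lemma \ref{lem:nodecay} now gives $Z(0)=0$. Taking expectations and using continuity in $x$, we find $\E[wX]=0$. Since $w$ was arbitrary, $X=\bar X(\omega_0)$.

\emph{Step 3: Conclusion.} Let $h=\int\varphi(x)T_x\bar X\,dx$ with $\varphi\in C_c^\infty(\R^n)$. By \eqref{eq:stationary}, $\|h(\omega_t)-h(\omega_0)\|\le C|t|$. Dividing \eqref{eq:incr} by $|t|$ and letting $t\to0$ shows that $Nh=0$. It follows that $N\bar X=0$.

So $X$ depends only on $y$, and $X(t,x)$ is independent of $t$ and periodic in $x$. By \eqref{eq:stationary} we have $F=e+\nabla_\omega\phi$ for some $e\in\R^n$ and some $\phi\in\mathcal V_0\cap\ker(N)$, and $aF$ is divergence-free. Hence $\phi$ solves \eqref{eq:phi}. Thus $\phi=\phi_e$ and $e\cdot\bar be=0$. Therefore $e=0$ and $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Suppose the assertion fails. Then there are $M<\infty$ and a sequence $\eps\to0$ such that the events $A_\eps=\{\|Du_\eps\|_{L^2(O)}\le M\}$ satisfy $\P(A_\eps)\to\beta>0$.

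This time we unfold with the unitary group on path space. The fields $X_\eps=1_{A_\eps}Du_\eps$ are bounded in $L^2(O\times\OO)$. Along a subsequence, therefore,
\[
T_{-t/\eps,-x/\eps}X_\eps(t,x)\rightharpoonup X^{t,x}=(p^{t,x},F^{t,x})\qquad\text{weakly in }L^2(O\times\OO).
\]
On $O$, the field $X_\eps$ satisfies \eqref{eq:stationary} with coefficient $a_\eps$ and with the additional term $1_{A_\eps}f$ in the last equation. We test these equations with $\eps\varphi(t,x)T_{t/\eps,x/\eps}h$, where $\varphi\in C_c^\infty(O)$ and $h$ runs through a countable core for the generators of $(T_{t,x})$. In the limit we find that, for a.e.~$(t,x)\in O$, the stationary extension of $X^{t,x}$ satisfies \eqref{eq:stationary}. Testing with $\varphi$ alone gives
\begin{equation}\label{eq:macro}
\partial_t\E F^{t,x}=\nabla\E p^{t,x},\qquad\partial_t\E p^{t,x}-\nabla\cdot\E[a(\omega_0)F^{t,x}]=\beta f\qquad\text{on }O .
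\end{equation}

Next we show that $X^{t,x}$ is $\F_{\le0}$-measurable. Let $X'_\eps(t)$ be equal to $Du_\eps(t)$ if $\|Du_\eps\|_{L^2(O\cap\{s\le t\})}\le M$, and to zero otherwise. Then $X'_\eps$ is adapted, $\|X'_\eps\|_{L^2(O)}\le M$, and $X_\eps=1_{A_\eps}X'_\eps$. Let $h$ be bounded and $\F_{\le\ell}$-measurable for some $\ell>0$, with $\E[h\mid\F_{\le0}]=0$. Such $h$ are dense in $L^2(\OO)\ominus L^2(\F_{\le0})$. With the martingale $\pi_\eps(t)=\P(A_\eps\mid\F_{\le t/\eps})$ we have
\[
\E\big[X_\eps(t,x)\,T_{t/\eps,x/\eps}h\big]=\E\big[(\pi_\eps(t+\eps\ell)-\pi_\eps(t))\,X'_\eps(t,x)\,T_{t/\eps,x/\eps}h\big].
\]
By the orthogonality of martingale increments, $\int_\R\|\pi_\eps(t+\eps\ell)-\pi_\eps(t)\|^2dt\le\eps\ell$. The left-hand side thus tends to zero in $L^1_{\rm loc}(O)$. So $\E[X^{t,x}h]=0$ almost everywhere, which proves the measurability.

Lemma \ref{lem:liouville} now gives $F^{t,x}=0$ for a.e.~$(t,x)\in O$. By \eqref{eq:macro}, it follows that $\beta\nabla f=\partial_t\nabla\E p^{t,x}=0$ on $O$. This contradicts the hypothesis on $f$.
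\end{proof}

\section{Examples}\label{sec:ex}
We describe some admissible media, specialize Theorem \ref{thm:hom} to the classical wave equations, and show that two of its hypotheses cannot be removed.

\subsection{Examples of media}
In each example $Na$ is bounded, so solutions exist by Proposition \ref{prop:lift}.

\textbf{The redrawn checkerboard.} The medium of Section \ref{sec:mot} satisfies Assumptions \ref{ass:1} and \ref{ass:2} with $S=[\lambda,\lambda^{-1}]$ and $a(y,s)=s_0$. Here $Na=a-\E a$.

\begin{proof}[Proof of Theorem \ref{thm:model}]
By Theorems \ref{thm:visc} and \ref{thm:inst}, it suffices to show that $\bar b$ is positive definite. Suppose $e\cdot\bar be=0$. Then $N\phi_e=0$, so $\phi_e$ is a deterministic periodic function. In coordinates aligned with the grid, \eqref{eq:phi} says that
\[
\nabla\cdot\Big(\sum_js_j1_{j+[0,1)^n}\,(e+\nabla\phi_e)\Big)=0\qquad\text{for a.e.~}(s_j)_j .
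\]
Take the conditional expectation given $s_0$ and subtract the expectation. Since $s_0$ is not constant, the field $1_{[0,1)^n}(e+\nabla\phi_e)$ is divergence-free on $\R^n$. We test it with a compactly supported function that equals $e\cdot x+\phi_e$ near the unit cube. This gives $e+\nabla\phi_e=0$ on the cube, and averaging gives $e=0$.
\end{proof}

\textbf{Gaussian fields.} Let $\omega_t(x)$ be a centered Gaussian field with covariance $e^{-|t|}\gamma(x)$, where $\gamma$ is smooth, $\gamma(0)=1$ and $\gamma\to0$ at infinity. Then $N$ is the Ornstein--Uhlenbeck operator, which has gap one. Let $a=\Theta(\omega(0))$, where $\Theta$ is nonconstant with values in $[\lambda,\lambda^{-1}]$ and $\Theta'\in C_c^\infty(\R)$. Then $Na=\omega(0)\Theta'(\omega(0))-\Theta''(\omega(0))$.

If $N\phi_e=0$, then $\phi_e=0$, and \eqref{eq:phi} shows that $a$ is invariant under shifts along $e$. Since the field is mixing, this forces $e=0$. So Theorems \ref{thm:hom} and \ref{thm:visc} apply, however slowly $\gamma$ decays.

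\textbf{A diffusing mixture.} Give the cubes independent, identically distributed values in $[\lambda,\lambda^{-1}]$, and let each pair of neighboring cubes exchange their values at rate one. This process is reversible and has no spectral gap. The spatial shifts are ergodic, so Theorem \ref{thm:hom} applies.

\subsection{Stochastic homogenization of acoustic, elastic and electromagnetic waves}
If $C_x$ is the gradient or the symmetric gradient, then $C(\eta)$ is injective for $\eta\ne0$. Hence $K=\{0\}$ and $\bar m=\E m$. Theorem \ref{thm:hom} thus covers acoustic and elastic waves with a static density and a time-dependent stiffness, under Dirichlet, Neumann or mixed boundary conditions.

For Maxwell's equations let $n=k=l=3$, and let $C_x$ be the curl with its maximal domain. Then $C_x^*$ carries the boundary condition of a perfect conductor. Take $m$ to be the permeability and $a^{-1}$ the permittivity. Let $J\in L^2_\nu(\R;L^2(Q)^3)$ be a current vanishing for $t<0$, and set $f=0$ and $g(t)=\int_0^tJ$. In terms of $H_\eps=\partial_tu_\eps$ and $E_\eps=a_\eps(\curl u_\eps-g)$, equation \eqref{eq:main} reads
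\[
\partial_t(a_\eps^{-1}E_\eps)-\curl H_\eps=-J,\qquad\partial_t(m_\eps H_\eps)+\curl E_\eps=0 .
\]

\begin{corollary}
The mean fields $(\E E_\eps,\E H_\eps)$ converge strongly in $L^2_\nu(\R;L^2(Q)^6)$ to the solution of
\[
\bar a^{-1}\partial_tE-\curl H=-J,\qquad\bar m\,\partial_tH+\curl E=0,
\]
with the same initial and boundary conditions. The matrices $\bar a$ and $\bar m$ are given by \eqref{eq:cell} with $C_\omega=\curl_\omega$.
\end{corollary}

In contrast to static media, the permeability enters the cell problem for the effective permittivity, through the term $|m^{1/2}N\phi|^2$.

\subsection{Two counterexamples}\label{sec:counter}
Both media are independent of $x$ and have finitely many states. We take $Q=\R^n$ and $f(t,x)=f_1(t)f_2(x)$, with nonzero factors in $C_c^\infty((0,\infty))$ and $C_c^\infty(\R^n)$. We write $s=|\xi|$.

For $\eps=1$, the transform of $\E u$ is $\hat f$ times a function that is rational in $z$. In both examples this function has, for all small $s>0$, a pole $z_0(s)$ with positive real part, and $z_0$ is analytic and nonconstant. For general $\eps$ the pole lies at $z_0(\eps s)/\eps$. When $\eps$ is small, its real part exceeds $\nu$ on an annulus of wave vectors. For almost every wave vector in the annulus, $\hat f$ does not vanish at the pole. Consequently $\E u_\eps\notin L^2_\nu(\R;L^2(\R^n))$ for all small $\eps$, and the conclusion of Theorem \ref{thm:hom} fails.

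\textbf{An irreversible medium.} Let $\omega_t\in\Z/4\Z$ jump from $j$ to $j+1$ at rate one. Let $m=1$ and $a(j)=2+\cos(\pi j/2)$. Formula \eqref{eq:duhamel} holds with $N^*$ in place of $N$. The function $a-2$ is the average of two orthonormal eigenvectors of $N^*$, with eigenvalues $1\pm i$. Eliminating the mean-zero part of the unfolded solution shows that the transform of $\E u$ is $\hat f/P$, where for $|z|\le2s$
\[
P=z^2+2s^2-\frac{s^4}4\sum_\pm(z+1\pm i)^{-2}+O(s^6)=z^2+2s^2-\frac{s^4}4z+O(s^6).
\]
So $P$ has the simple zero $z_0=i\sqrt2\,s+s^4/8+O(s^5)$.

\textbf{A reversible medium with modulated density.} Let $\omega_t\in\{\pm1\}$ change sign at rate $\frac12$. Let $0<\delta<1$, and set $a=1+\delta\omega_t$ and $m^{-1}=1-\delta\omega_t$. Consider $\partial_t(m\partial_tu)-a\Delta u=f$. At wave vector $\xi$, the amplitudes $\psi_\pm=su\pm im\partial_tu$ satisfy
\[
\partial_t\psi_\pm=\mp is\psi_\pm\mp i\delta s\,\omega_t\psi_\mp\pm if .
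\]
By Lemma \ref{lem:time}, the pair $\E\psi_+$ and $\E[\omega_t\psi_-]$ solves a closed system. It shows that the transform of $\E\psi_+$ is
\[
i\hat f\,\Big(z+is-\frac{\delta^2s^2}{z+1-is}\Big)^{-1},
\]
which has the pole $z_0=-is+\delta^2s^2+O(s^3)$. The poles for $\E\psi_-$ are the complex conjugates of those for $\E\psi_+$. Hence $z_0$ persists in $\E u=(\E\psi_++\E\psi_-)/2s$.

\end{document}
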